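\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}

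\title{A dimension-free L'vov--Kaplansky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonzero multilinear polynomial in $d$ noncommuting variables,
and let $A$ be a real or complex matrix whose size exceeds a threshold
depending only on $d$. We determine the least value of
$\|X_1\|\cdots\|X_d\|$ over the solutions of $f(X_1,\ldots,X_d)=A$, up to a
factor depending only on $d$. The norm and the normalized trace of $A$ are
the only obstructions. This contains both the dimension-free commutator
theorem and the asymptotic L'vov--Kaplansky theorem. The proof uses
neither of them, nor the solution of the Kadison--Singer problem.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}\label{sec:intro}

By the theorem of Shoda \cite{Shoda} and Albert and Muckenhoupt \cite{AM},
every traceless matrix is a value of the polynomial $xy-yx$. Two questions
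extend this fact in different directions. The L'vov--Kaplansky conjecture
\cite[Question~1.98]{Dniester} asserts that the values on $M_n(\F)$ of any
multilinear polynomial
\[
 f=\sum_{\sigma\in S_d}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}
\]
form a vector space. Johnson, Ozawa, and Schechtman \cite{JOS} kept the
commutator and asked whether its arguments can be bounded independently
of $n$. We treat the two questions together. Let $\F\in\{\R,\C\}$, give
$M_n(\F)$ the operator norm, and put
\[
 \mu_f(A)=\inf\{\|X_1\|\cdots\|X_d\|:
 X_i\in M_n(\F),\ f(X_1,\ldots,X_d)=A\},
\]
with $\mu_f(A)=\infty$ if $A$ is not a value of $f$. A finite infimum is
attained, by rescaling and compactness.

This cost has two evident lower bounds. Write $\tau=n^{-1}\Tr$ and
\[
 \|f\|=\sum_\sigma|c_\sigma|,\qquad
 \|f\|_\cyc=\sum_{\mathcal O}\Bigl|\sum_{\sigma\in\mathcal O}c_\sigma\Bigr|,
\]
where $\mathcal O$ runs over the classes of monomials under cyclic
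rotation. The seminorm $\|f\|_\cyc$ vanishes exactly when $f$ is a sum of
commutators. If the $X_i$ are contractions, then $\|f(X)\|\le\|f\|$ and
$|\tau(f(X))|\le\|f\|_\cyc$. Hence $\mu_f(A)$ is at least
\[
 \Lambda_f(A)=\max\left\{\frac{\|A\|}{\|f\|},\
 \frac{|\tau(A)|}{\|f\|_\cyc}\right\}.
\]
Here and below, $0/0=0$ and $a/0=\infty$ for $a>0$.

For the commutator, upper bounds growing slowly with $n$ were proved in
\cite{JOS} and by Ravichandran and Srivastava \cite{RS}. Shen, Wang, and
Zhi \cite{SWZ} and, independently, Tran \cite{Tran} removed the dependence
on $n$, and Tran also treated real matrices. Both proofs rely on the
theorem of Marcus, Spielman, and Srivastava \cite{MSS}. Commutator theorems
for finite von Neumann algebras \cite{Wang} and for compact operators
\cite{Liu} have followed.

For general $f$, the work known to us concerns solvability alone. Over
$\C$, the L'vov--Kaplansky conjecture was proved for $n=2$ by Kanel-Belov,
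Malev, and Rowen \cite{KMR}, and for $d=3$ by Vitas \cite{Vitas3}, after
partial results of Dykema and Klep \cite{DK}. Vitas \cite{VitasFin} also
showed that a traceless matrix becomes a value of $f\ne0$ once it is
bordered by enough zeros. Very recently, the conjecture was proved over
$\C$ for all $n$ above a threshold depending on $d$ \cite{ALK}.

We show that, in large dimensions, the evident lower bound is always of
the right order.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there are constants $N_d$ and $K_d$ with the following
property. Let $\F\in\{\R,\C\}$, let $f$ be a nonzero multilinear polynomial
of degree $d$ over $\F$, and let $n\ge N_d$. Then every $A\in M_n(\F)$
satisfies
\[
 \Lambda_f(A)\le\mu_f(A)\le K_d\,\Lambda_f(A).
\]
\end{theorem}

Thus a nonzero sum of commutators takes every traceless value $A$, at cost
at most $K_d\|A\|/\|f\|$. Any other $f$ takes every value $A$, at cost at
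most $K_d\|A\|/\|f\|_\cyc$. The theorem is also uniform in the coefficients,
so it describes the transition between these two cases. Discarding the
norms recovers the theorem of \cite{ALK} and gives its real analogue. For
$f=xy-yx$ our argument works in every dimension and gives an elementary
proof of the commutator bounds of \cite{SWZ,Tran}.

Some threshold is necessary, since $M_n(\F)$ satisfies multilinear
identities. We obtain $N_d$ and $K_d$ by compactness and do not estimate
them. We do not settle the L'vov--Kaplansky conjecture for $n<N_d$.

Uniform bounds, unlike solvability in each dimension, pass to limit
algebras. Let $n_k\to\infty$, let $\mathfrak u$ be a nonprincipal
ultrafilter on $\mathbb N$, and let $\mathcal A$ be the operator-norm
ultraproduct of the algebras $M_{n_k}(\F)$. It has norm
$\lim_{\mathfrak u}\|a_k\|$ and trace $\lim_{\mathfrak u}\tau(a_k)$, so
$\mu_f$ and $\Lambda_f$ make sense in $\mathcal A$.

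\begin{corollary}\label{cor:ultra}
For every nonzero multilinear $f$ of degree $d$ and every
$a\in\mathcal A$, we have $\Lambda_f(a)\le\mu_f(a)\le K_d\Lambda_f(a)$.
\end{corollary}

\medskip
\noindent\textbf{Proof overview.}
We take $X_1,\ldots,X_{d-1}$ block diagonal and solve a linear equation for
$X_d$, one block at a time. For commutators this is the assembly scheme of
\cite{JOS}. The off-diagonal equations become invertible after a generic
rescaling of the blocks. The work lies in the diagonal equations, and it
has three parts.

\smallskip
\noindent\emph{Almost diagonal compressions.}
Every large matrix has an orthogonal decomposition into
$O(\log(1/\varepsilon))$ compressions, each with the same normalized trace
as the matrix, and each diagonal apart from a direct summand of relative
size $\varepsilon$. These compressions are built from subspaces on which
the matrix compresses to a scalar. Within such a subspace the trace is
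proportional to the dimension, so orthogonality conditions can be imposed
without losing control of traces.

\smallskip
\noindent\emph{Twisted commutators.}
Mixing the coordinates of these compressions gives $O(R\log R)$ traceless
blocks of norm $O(1/R)$ for any traceless contraction. Assembling them
costs only $O(\sqrt R\log R)$. This closes an induction on the dimension
and solves $bc-qcb=Z$ with bounds uniform in the dimension and in $q$.

\smallskip
\noindent\emph{Weighted-shift models.}
For a given $f$ we find weighted shifts $X_1,\ldots,X_{d-1}$ of a fixed size
$m$ for which $f(X_1,\ldots,X_{d-1},\cdot)$ attains every traceless
diagonal matrix. Tensoring with $M_k(\F)$ then solves the equation for a
direct sum of $m$ blocks of size $k$, except for one $k\times k$ component.
If $X_1\otimes I$ is replaced by $X_1\otimes b$, with $b$ near $I$, the
equation for that component is a twisted commutator equation. Almost
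diagonal compressions are direct sums of the required kind, and two
coprime values of $m$ cover all large dimensions.

\medskip
\noindent\textbf{Organization.}
Sections~\ref{sec:compress}, \ref{sec:twisted}, and \ref{sec:models} carry
out these three parts in order. Section~\ref{sec:main} combines them to
prove Theorem~\ref{thm:main} and Corollary~\ref{cor:ultra}.

\section{Preliminaries and almost diagonal compressions}\label{sec:compress}

The decomposition in this section is used twice. It drives the induction
for twisted commutators, and it later puts an arbitrary matrix in the form
required by the models.

\noindent\textbf{Notation.}
Hilbert spaces are finite-dimensional over $\F$, and their direct sums are
orthogonal. We write $A_\cW$ for the compression of $A$ to a subspace
$\cW$, and call $\cW$ \emph{balanced} if $\Tr A_\cW=\tau(A)\dim\cW$. The
\emph{defect} of $A$ is the least size of a matrix $E$ such that
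$A=E\oplus D$ in some orthonormal basis, with $D$ diagonal. Put
\[
 \theta_T=28(T+1)(13/14)^T.
\]

\begin{theorem}[Almost diagonal compressions]\label{thm:structure}
Let $T,M\ge1$ be integers, let $n$ be sufficiently large in terms of $T$
and $M$, and let $\rho_1,\ldots,\rho_T$ be integers with
$\sum_j\rho_j\equiv n\pmod M$. For every $A\in M_n(\F)$ there is a
decomposition $\F^n=\cH_1\oplus\cdots\oplus\cH_T$ into nonzero balanced
subspaces such that $\dim\cH_j\equiv\rho_j\pmod M$ and $A_{\cH_j}$ has
defect at most $\theta_T\dim\cH_j$.
\end{theorem}

\begin{corollary}[Paving by subspaces]\label{cor:paving}
Let $R\ge2$ and $T\ge1$ be integers with $\theta_T\le1/R$. If $n$ is
sufficiently large in terms of $R$ and $T$, then for every traceless
$A\in M_n(\C)$ there is a decomposition of $\C^n$ into at most $(T+1)R$
proper subspaces on which the compressions of $A$ are traceless and have
norm at most $10\|A\|/R$.
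\end{corollary}

A reduction of order $1/R$ is obtained in \cite{SWZ,Tran} from \cite{MSS},
under a smallness hypothesis on a trace norm or an approximate rank. The
corollary needs no such hypothesis, at the price of a logarithmic factor in
the number of blocks.

\subsection{Scalar compressions}

By Fillmore's theorem \cite{Fillmore}, there is an orthonormal basis in
which every diagonal entry of $A$ equals $\tau(A)$. This also holds over
$\R$: the quadratic form of $A-\tau(A)I$ vanishes at some unit vector, and
one continues in its orthogonal complement. Consequently a balanced
subspace contains balanced subspaces of every smaller dimension, and their
orthogonal complements in it are again balanced.

The next fact is standard in the theory of higher-rank numerical ranges;
see \cite{CKZ}.

\begin{lemma}\label{lem:scalar}
Every $A\in M_n(\F)$ has a scalar compression of dimension at least $n/4$.
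\end{lemma}

\begin{proof}
Let $H$ be Hermitian, with eigenvalues $h_1\ge\cdots\ge h_n$ and
orthonormal eigenvectors $e_i$, and put $h=h_{\lceil n/2\rceil}$. For
$i\le\lceil n/2\rceil$, the span of $e_i$ and $e_{n+1-i}$ contains a unit
vector $v_i$ with $\langle Hv_i,v_i\rangle=h$. These spans are invariant
and mutually orthogonal, so $H$ compresses to $hI$ on the span of the $v_i$.

Apply this to $(A+A^*)/2$. Over $\C$, apply it again to the resulting
compression of $(A-A^*)/(2i)$. Over $\R$, the compression of $(A-A^*)/2$ is
an orthogonal sum of skew-symmetric blocks of size at most two. Keeping one
unit vector from each block gives a zero compression.
\end{proof}

A scalar compression need not be balanced. Taking the same fraction of
several of them restores the trace.

\begin{lemma}\label{lem:peel}
Let $A$ act on a space of dimension $13k$, where $k\ge1$, and let $T\ge0$
be an integer. There is a balanced subspace $\cW$ of dimension $k$ such
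that $A_\cW$ is the direct sum of at most $T$ scalar matrices and one
matrix of size at most $\max\{3,(6/7)^Tk\}$.
\end{lemma}

\begin{proof}
We use induction on $T$. If $T=0$ or $k\le3$, any balanced subspace of
dimension $k$ works. Otherwise put $j=\lfloor k/4\rfloor\ge k/7$.
Lemma~\ref{lem:scalar} gives a subspace $\cU$ of dimension $13j$ with
$A_\cU=\lambda I$. Apply the inductive hypothesis, with $T-1$, to
$A_{\cU^\perp}$. This gives $\cW'\subseteq\cU^\perp$ of dimension
$k-j\le6k/7\le6j$.

The space $A\cW'+A^*\cW'$ has dimension at most $12j$, so it is orthogonal
to some $j$-dimensional subspace $\cU'$ of $\cU$. For $\cW=\cW'\oplus\cU'$
we have $A_\cW=A_{\cW'}\oplus\lambda I$, which has the required form.
Moreover,
\[
 \Tr A_\cW=\tfrac1{13}\Tr A_{\cU^\perp}+\tfrac1{13}\Tr A_\cU
 =\tfrac1{13}\Tr A.\qedhere
\]
\end{proof}

\subsection{Proofs of the decomposition results}

We apply Lemma~\ref{lem:peel} repeatedly and attach the small remainder to
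the first compression.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\cV_0=\F^n$. Given a balanced subspace $\cV_{j-1}$ of dimension
$v_{j-1}$, choose an integer
\[
 k_j\in[v_{j-1}/14,\ v_{j-1}/13],\qquad k_j\equiv\rho_j\pmod M.
\]
Apply Lemma~\ref{lem:peel} in a balanced subspace of $\cV_{j-1}$ of
dimension $13k_j$. Call the resulting subspace $\cW_j$, and put
$\cV_j=\cV_{j-1}\ominus\cW_j$. We have
$(12/13)^jn\le v_j\le(13/14)^jn$. For large $n$, therefore, the construction
can be performed $T$ times, and $(13/14)^Tk_j\ge3$ for all $j\le T$. Each
$A_{\cW_j}$ is then a sum of at most $T$ scalar matrices and one matrix of
size at most $(13/14)^Tk_j$.

Set $\cH_1=\cW_1\oplus\cV_T$ and $\cH_j=\cW_j$ for $j\ge2$. These spaces are
balanced and have the prescribed residues. Only the defect of $A_{\cH_1}$
remains to be estimated. In each scalar summand of $A_{\cW_1}$, keep the
vectors orthogonal to $A\cV_T+A^*\cV_T$. They form a subspace of
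codimension at most $2v_T$ in that summand, on which both $A_{\cH_1}$ and
its adjoint act as scalars. Hence the defect is at most
\[
 (13/14)^Tk_1+v_T+2Tv_T\le(2T+2)(13/14)^Tn.
\]
Since $\dim\cH_1\ge n/14$, the theorem follows.
\end{proof}

For the corollary we use the Steinitz lemma in the form of \cite{GS}:
complex numbers of modulus at most one and with sum zero can be ordered so
that all partial sums have modulus at most two. It is used to group
eigenvalues in a similar way in \cite{SWZ}.

\begin{proof}[Proof of Corollary~\ref{cor:paving}]
Assume $\|A\|=1$. Choose a basis in which $A$ has zero diagonal, and split
off fewer than $R$ coordinate lines so that the remaining dimension is
divisible by $R$. Apply Theorem~\ref{thm:structure} to the rest, with $M=R$
and all $\rho_j=0$. Each of the $T$ compressions is traceless and has the form
\[
 Z_1\oplus\diag(a_1,\ldots,a_{(R-1)k}),\qquad Z_1\in M_k(\C),
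\]
for some $k$. The mean $a$ of the $a_i$ satisfies $|a|\le1/(R-1)$, since
$|\Tr Z_1|\le k$. Order the $a_i$ so that the partial sums of the numbers
$a_i-a$ have modulus at most four, and cut the list into $k$ consecutive
runs of length $R-1$. The sum of each run has modulus at most nine.

Place the members of the $i$th run in the $i$th positions of diagonal
matrices $Z_2,\ldots,Z_R\in M_k(\C)$. The compression is unitarily
equivalent to $Z_1\oplus\cdots\oplus Z_R$, and $\|\sum_tZ_t\|\le10$.
Conjugate by $F_R\otimes I_k$, where $F_R$ is the unitary Fourier matrix.
All $R$ diagonal blocks become $R^{-1}\sum_tZ_t$, which is traceless and has
norm at most $10/R$.
\end{proof}

\section{Twisted commutators}\label{sec:twisted}

Uniformity in $f$ requires estimates for $bc-qcb$ that persist as $q\to1$.
Shifting $b$ by a scalar creates a term linear in $c$, so we include such a
term in the statement to be proved by induction.

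\begin{theorem}[Twisted commutator bound]\label{thm:twisted}
There is an absolute constant $K_0$ such that, for all $q,\lambda\in\F$, all
$n\ge1$, and every traceless $A\in M_n(\F)$, there are $S,C\in M_n(\F)$ with
\begin{equation}\label{eq:twisted}
 SC-qCS+\lambda C=A,\qquad\|S\|\le1,
\end{equation}
and $\|C\|\le K_0\|A\|$.
\end{theorem}

The case $q=1$, $\lambda=0$ is the commutator theorem. In
Section~\ref{sec:main} we need the following form.

\begin{corollary}\label{cor:near}
Let $0<\delta\le1/2$, $q\in\F$, and $Z\in M_k(\F)$, with $\tau(Z)=0$ if
$q=1$. There are $b,c\in M_k(\F)$ such that
\[
 bc-qcb=Z,\qquad\|b-I\|\le\delta,\qquad
 \|c\|\le\frac{2K_0}{\delta}\|Z\|+\frac{2|\tau(Z)|}{|1-q|}.
\]
\end{corollary}

\begin{proof}
Solve \eqref{eq:twisted} with $A=Z-\tau(Z)I$ and $\lambda=(1-q)/\delta$.
Take $b=I+\delta S$ and $c=\delta^{-1}C+\frac{\tau(Z)}{1-q}b^{-1}$.
\end{proof}

\subsection{Gluing and the complex case}

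We place the diagonal blocks of $S$ near the points of a planar grid, as in
\cite{JOS,RS,Tran}. Corollary~\ref{cor:paving} leaves room for a
logarithmic loss, so a simple Schur multiplier bound suffices.

\begin{lemma}\label{lem:multiplier}
Let $z_1,\ldots,z_s\in\C$ be distinct, and suppose that
$\sum_{i\ne j}|z_i-z_j|^{-2}\le\gamma^2$ for every $j$, where $\gamma>0$.
For an operator $X=(X_{ij})$ on $\cH_1\oplus\cdots\oplus\cH_s$, let $\Phi X$
have blocks $X_{ij}/(z_i-z_j)$ for $i\ne j$ and zero diagonal blocks. Then
$\|\Phi X\|\le\gamma\|X\|$.
\end{lemma}

\begin{proof}
Given $v=(v_j)$, let $v^{(i)}$ have components $v_j/(z_i-z_j)$ for $j\ne i$
and $i$th component zero. The vectors $(\Phi X)v$ and $Xv^{(i)}$ have the
same $i$th component. Hence
$\|(\Phi X)v\|^2\le\|X\|^2\sum_i\|v^{(i)}\|^2\le\gamma^2\|X\|^2\|v\|^2$.
\end{proof}

For a traceless complex matrix $A$, let $\kappa(A)$ be the supremum over
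$q,\lambda\in\C$ of the infimum of $\|C\|$ subject to \eqref{eq:twisted}.
Each finite infimum is attained, and $\kappa(0)=0$. For $s\ge1$ put
\[
 \gamma_s=12p\sqrt{1+\log p},\qquad p=\lceil\sqrt s\,\rceil.
\]

\begin{lemma}[Twisted gluing]\label{lem:glue}
If the diagonal blocks $A_j$ of $A$ in a decomposition into at most $s$
subspaces are traceless, then
$\kappa(A)\le8\gamma_s\bigl(\|A\|+\max_j\kappa(A_j)\bigr)$.
\end{lemma}

\begin{proof}
We may assume that every $\kappa(A_j)$ is finite. Fix $q,\lambda$, and put
$\gamma=\gamma_s$ and $t=1/(8\gamma)$. If $\max\{|1-q|,|\lambda|\}\ge t$,
then $|(1-q)z+\lambda|\ge t$ for one of the signs $z=\pm1$. In this case
take $S=zI$ and $C=A/((1-q)z+\lambda)$.

Now suppose that $|1-q|,|\lambda|<t$. Assign to the blocks distinct points
$z_j$ of the grid $\{(a+ib)/(4p):a,b\in\Z,\ 0\le a,b<p\}$. Then
$|z_j|\le1/2$ and
\[
 \sum_{i\ne j}|z_i-z_j|^{-2}\le16p^2\sum_{r=1}^p\frac{8r}{r^2}\le\gamma^2.
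\]
Put $\lambda_j=((1-q)z_j+\lambda)/t$, and choose $S_j,C_j$ with
\[
 S_jC_j-qC_jS_j+\lambda_jC_j=A_j,\qquad
 \|S_j\|\le1,\qquad\|C_j\|\le\kappa(A_j).
\]
Let $Z=\bigoplus_jz_jI$, $S'=\bigoplus_jS_j$, and $S=Z+tS'$, so that
$\|S\|\le1$. The map $\cL C=SC-qCS+\lambda C$ sends
$t^{-1}\bigoplus_jC_j$ to $\bigoplus_jA_j$.

Write $\cL C=[Z,C]+\mathcal RC$, where
\[
 \mathcal RC=t[S',C]+(1-q)CS+\lambda C,\qquad
 \|\mathcal R\|\le4t=\frac1{2\gamma}.
\]
The map $\mathcal R$ preserves the matrices with zero diagonal blocks. By
Lemma~\ref{lem:multiplier}, the equation $C'=\Phi(A-\mathcal RC')$ has a
solution among these matrices, with $\|C'\|\le2\gamma\|A\|$. It satisfies
$\cL C'=A-\bigoplus_jA_j$. Take $C=C'+t^{-1}\bigoplus_jC_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted} over $\C$]
For $R\ge2$, let $T$ be the least positive integer with $\theta_T\le1/R$,
and put $s=(T+1)R$. Then $T=O(\log R)$ and $\gamma_s=O(\sqrt R\log R)$. Fix
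$R$ so large that $80\gamma_s/R\le1/2$. Let $n_0$ be the threshold in
Corollary~\ref{cor:paving}, and put $K=\max\{16\gamma_s,8\gamma_{n_0}\}$.

We prove $\kappa(A)\le K\|A\|$ by induction on $n$. If $n\le n_0$, apply
Lemma~\ref{lem:glue} to the coordinate lines of a basis in which $A$ has
zero diagonal. If $n>n_0$, apply it to the decomposition in
Corollary~\ref{cor:paving}. The inductive hypothesis gives
\[
 \kappa(A)\le8\gamma_s(1+10K/R)\|A\|\le K\|A\|.\qedhere
\]
\end{proof}

\subsection{Real matrices}

We adapt Tran's reduction \cite[Section~6.1]{Tran}, which separates the
linear and antilinear parts of $A$ relative to a complex structure.

\begin{proof}[Proof of Theorem~\ref{thm:twisted} over $\R$]
Put $\gamma=4$ and $t=1/32$. As in Lemma~\ref{lem:glue}, we may assume
$|1-q|,|\lambda|<t$. Write $n=4l+r$ with $0\le r\le3$, choose a basis in which
$A$ has zero diagonal, and let $A_0$ be the compression to the first $4l$
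coordinates. Quaternion multiplication gives anticommuting orthogonal
complex structures $J_1,J_2$ on $\R^{4l}$. Each
$J=J_1\cos\phi+J_2\sin\phi$ is again an orthogonal complex structure, and we
choose $\phi$ with $\Tr(JA_0)=0$.

The matrix $L=(A_0-JA_0J)/2$ commutes with $J$, has norm at most $\|A\|$,
and satisfies $\Tr L=\Tr(JL)=0$. It is therefore a traceless operator on
the complex Hilbert space $(\R^{4l},J)$. The complex case supplies
$S_0,C_0$ commuting with $J$ that solve \eqref{eq:twisted} for $L$, with
$\lambda$ replaced by $((1-q)i/2+\lambda)/t$, and with $\|C_0\|\le K\|A\|$.

Let $Z=(J/2)\oplus\diag(z_1,\ldots,z_r)$, with distinct
$z_j\in\{0,\pm1/2\}$, and put $S'=S_0\oplus0$ and $S=Z+tS'$. In the
notation of Lemma~\ref{lem:glue}, $\cL(t^{-1}C_0\oplus0)=L\oplus0$.
Decompose $\C^n$ into the eigenspaces of the normal matrix $Z$. The
eigenvalues lie in $\{0,\pm1/2,\pm i/2\}$, so Lemma~\ref{lem:multiplier}
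holds with $\gamma=4$. In this decomposition $S'$ is block diagonal, and the
block diagonal part of $A$ is $L\oplus0$. The proof of Lemma~\ref{lem:glue}
gives $C'\in M_n(\C)$ with $\cL C'=A-(L\oplus0)$ and $\|C'\|\le8\|A\|$.
Since the equation is real, we may replace $C'$ by its entrywise real
part. Then $C=C'+(t^{-1}C_0\oplus0)$ is a real solution, and $K_0=32K+8$
works for both fields.
\end{proof}

\section{Weighted-shift models}\label{sec:models}

We turn to a nonzero multilinear polynomial $f$ of degree $d=e+1\ge2$. Put
$y=x_d$, and label the variables so that some monomial of $f$ ends in $y$.
Write
\[
 f=\sum_{u,v}c_{u,v}\,uyv,\qquad V=\sum_uc_{u,\varnothing}\,u\ne0,
\]
where $u,v$ are words that together contain each of $x_1,\ldots,x_e$ once.
The goal of this section is a substitution for $x_1,\ldots,x_e$ under which
the equation for diagonal values of $f$ has at most one obstruction.

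Let $\cD\subseteq M_m(\F)$ be the space of diagonal matrices, and let $U$ be
the cyclic shift of the coordinates. Given $\bk=(k_1,\ldots,k_e)\in\Z^e$,
consider tuples $X=(X_1,\ldots,X_e)$ with $X_i\in\cD U^{k_i}$, and put
$\cY=\cD U^{-k_1-\cdots-k_e}$. For every multilinear $g$ of degree $d$, the
map $Y\mapsto g(X,Y)$ sends $\cY$ to $\cD$.

\begin{proposition}[Existence of models]\label{prop:model}
Let $\cG$ be a finite set of multilinear polynomials $g$ of degree $d$ over
$\F$ with $\|g\|_\cyc>0$, and let $N\ge1$. There are an integer $m$ coprime
to $N$, a vector $\bk$, and a tuple $X$ over $\F$ as above such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $V(X)$ is invertible;
\item for each $g\in\cG$, the map $Y\mapsto(f(X,Y),\Tr g(X,Y))$ is injective
on $\cY$.
\end{enumerate}
\end{proposition}

We call $X$ a \emph{model of order $m$} for $(f,\cG)$. Weighted shifts were
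used in degree three by Vitas \cite{Vitas3}, building on \cite{DK}. Roots of
unity, which supply our weights, also figure in \cite{ALK}.

\subsection{Separating roots of unity}

The first lemma is a simple relative of Mann's theorem \cite{Mann}.

\begin{lemma}\label{lem:roots}
Let $E\subseteq\C$ be a finitely generated field and let $L\ge1$. There is
an integer $N'\ge1$ such that, whenever $m$ is coprime to $N'$, any set of
at most $L$ distinct $m$th roots of unity is linearly independent over $E$.
\end{lemma}

\begin{proof}
The intersection of $E$ with the union of all cyclotomic fields is finitely
generated. It therefore lies in the $N_1$th cyclotomic field for some
$N_1$. Put $N'=N_1L!$, and let $\omega$ be a primitive $m$th root of unity.
Then $E\cap\Q(\omega)=\Q$, so $\omega\mapsto\omega^j$ defines an
$E$-automorphism of $E(\omega)$ for $1\le j\le L$. A relation
$\sum_ia_i\xi_i=0$ over $E$ among distinct $m$th roots of unity thus gives
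$\sum_ia_i\xi_i^j=0$ for $1\le j\le L$. By the Vandermonde determinant, all
$a_i$ vanish.
\end{proof}

For a word $w$ containing each of $x_1,\ldots,x_e$ once, define
\[
 a_w(\bk,\bl)=\sum_{x_i\text{ precedes }x_j\text{ in }w}k_il_j.
\]
We shall keep different words from cancelling by assigning one prime to
each way in which a cancellation could occur.

\begin{lemma}\label{lem:exponents}
Let $\mathcal E\subseteq\{0,\pm1\}^e$ be nonempty and let $N\ge1$. There are
distinct primes $m_\epsilon\nmid N$, indexed by $\epsilon\in\mathcal E$, and
vectors $\bk,\bl\in\Z^e$ such that, for every $\epsilon\in\mathcal E$,
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item a vector $\epsilon'\in\{0,\pm1\}^e$ satisfies
$m_\epsilon\mid\epsilon'\cdot\bk$ if and only if
$\epsilon'\in\{0,\pm\epsilon\}$;
\item the integers $a_w(\bk,\bl)$ are pairwise incongruent modulo
$m_\epsilon$.
\end{enumerate}
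\end{lemma}

\begin{proof}
Fix $\epsilon$. For $w\ne w'$, the bilinear form $a_w-a_{w'}$ is nonzero and
alternating. Its radical has codimension at least two, and so does not
contain $\epsilon^\perp\subseteq\Q^e$. Nor does $(\epsilon')^\perp$ contain
$\epsilon^\perp$ when $\epsilon'\in\{0,\pm1\}^e\setminus\{0,\pm\epsilon\}$.
Choose an integer vector $\bk^\epsilon\in\epsilon^\perp$ outside these
finitely many subspaces. Then choose $\bl^\epsilon\in\Z^e$ so that the
numbers $a_w(\bk^\epsilon,\bl^\epsilon)$ are distinct. These two vectors
satisfy (a) and (b) for every sufficiently large prime $m_\epsilon$. Take
the primes distinct, and choose $\bk\equiv\bk^\epsilon$ and
$\bl\equiv\bl^\epsilon\pmod{m_\epsilon}$ by the Chinese remainder theorem.
\end{proof}

\subsection{Construction of the models}

The cyclic class of the monomial $uyv$ is determined by the word $w=vu$.
For $P\subseteq\{1,\ldots,e\}$, write $\zeta^P=\prod_{i\in P}\zeta_i$ and
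$\bk(P)=\sum_{i\in P}k_i$, and let $\mathbf1_P$ be the indicator vector of
$P$. In this notation a word stands for the set of its indices. Define
commutative polynomials
\[
 p_w(\zeta)=\sum_{vu=w}c_{u,v}\zeta^u.
\]
They are not all zero. Since each $u$ is a suffix of $w$, the sets occurring
in a given $p_w$ form a chain under inclusion.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Conditions (i) and (ii) say that certain matrices, polynomial in the entries
of $X$, have full column rank. If they hold at a complex point, a suitable
product of minors is a nonzero polynomial, and so they also hold at a real
point. It therefore suffices to find a complex tuple $X$.

\emph{Step 1: diagonalize the equation.}
Let $\omega$ be a primitive $m$th root of unity and
$\Omega=\diag(1,\omega,\ldots,\omega^{m-1})$. Orient $U$ so that
$U\Omega=\omega\Omega U$. Put
\[
 X_i=\Omega^{l_i}U^{k_i},\qquad
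 \Pi=\Omega^{l_1+\cdots+l_e}U^{k_1+\cdots+k_e},\qquad
 Y_h=\Omega^h\Pi^{-1}\quad(h\in\Z/m\Z).
\]
The $Y_h$ form a basis of $\cY$, and $w(X)=\omega^{a_w}\Pi$, where
$a_w=a_w(\bk,\bl)$. If $vu=w$, then $u(X)\Pi^{-1}v(X)$ is conjugate to
$w(X)\Pi^{-1}=\omega^{a_w}I$, and hence equal to it. Since
$u(X)\Omega^h=\omega^{h\bk(u)}\Omega^hu(X)$, we obtain
\[
 f(X,Y_h)=Q(h)\Omega^h,\qquad
 Q(h)=\sum_w\omega^{a_w}p_w(\omega^{hk_1},\ldots,\omega^{hk_e}).
\]
We will arrange that $Q(h)\ne0$ for all $h\ne0$.

\emph{Step 2: choose the parameters.}
Call $f$ \emph{exceptional} if there is a nonempty set $S$ such that
$1-\zeta^S$ divides every $p_w$. In that case fix such an $S$, write
$p_w=(1-\zeta^S)r_w$, and put
$\mathcal E=\{0,\pm1\}^e\setminus\{\pm\mathbf1_S\}$. Comparing degrees shows
that $r_w$ involves no $\zeta_i$ with $i\in S$. Moreover, $r_w$ has at most
one monomial. Indeed, two sets occurring in $r_w$ also occur in $p_w$, so
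they satisfy $P\subsetneq P'$. The incomparable sets $P\cup S$ and $P'$
would then both occur in $p_w$. If $f$ is not exceptional, put $r_w=p_w$ and
$\mathcal E=\{0,\pm1\}^e$.

Let $E$ be the field generated by the coefficients of $f$ and of the members
of $\cG$. Take $N'$ from Lemma~\ref{lem:roots} with $L=d!$. Apply
Lemma~\ref{lem:exponents} with $NN'$ in place of $N$, and put
$m=\prod_\epsilon m_\epsilon$.

\emph{Step 3: exclude cancellation.}
Suppose $\zeta^P$ occurs in $r_w$ and $\zeta^{P'}$ occurs in $r_{w'}$, with
$w\ne w'$. Then $\epsilon=\mathbf1_P-\mathbf1_{P'}$ belongs to $\mathcal E$.
By (a) and (b),
\[
 a_w+h\bk(P)\not\equiv a_{w'}+h\bk(P')\pmod{m_\epsilon}
 \quad\text{for every }h.
\]
Thus different words contribute different roots of unity to the sum
\[
 Q'(h)=\sum_w\omega^{a_w}r_w(\omega^{hk_1},\ldots,\omega^{hk_e}),
\]
which has at most $d!$ terms. By Lemma~\ref{lem:roots}, if $Q'(h)=0$, then
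the following holds.
\begin{itemize}[leftmargin=2.2em]
\item[$(*)$] For each $w$ and each residue modulo $m$, the coefficients of
the monomials $\zeta^P$ of $r_w$ for which $h\bk(P)$ has that residue sum to
zero.
\end{itemize}

Let $h\ne0$. If $f$ is exceptional, then $(*)$ fails, because some $r_w$ is a
single nonzero monomial. Also $\bk(S)$ is a unit modulo $m$, by (a). Hence
$Q(h)=(1-\omega^{h\bk(S)})Q'(h)\ne0$.

Suppose instead that $f$ is not exceptional and that $Q(h)=Q'(h)=0$. Choose
$\epsilon$ with $m_\epsilon\nmid h$. By $(*)$ and (a), every set $P$
occurring in some $p_w$ has a partner $P'\ne P$ in the same $p_w$ with
$\mathbf1_P-\mathbf1_{P'}=\pm\epsilon$. As $P$ and $P'$ are nested,
$\epsilon=\pm\mathbf1_S$ for a nonempty set $S$. The partner is unique: it
is $P\cup S$ if $P\cap S=\varnothing$, and $P\setminus S$ if
$S\subseteq P$. By $(*)$, partners have opposite coefficients. Therefore
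$1-\zeta^S$ divides every $p_w$, a contradiction.

\emph{Step 4: verify the conclusions.}
By (b) and Lemma~\ref{lem:roots}, the numbers $\omega^{a_w}$ are linearly
independent over $E$. Hence
$V(X)=\bigl(\sum_wc_{w,\varnothing}\,\omega^{a_w}\bigr)\Pi$ is invertible.
By Step~3, the kernel of $f(X,\cdot)$ on $\cY$ lies in $\C Y_0$. For
$g\in\cG$, let $g_w$ be the sum of its coefficients over the cyclic class of
$wy$. These sums are not all zero, so
$\Tr g(X,Y_0)=m\sum_wg_w\omega^{a_w}\ne0$. This proves (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Only the upper bound needs proof, and the case $d=1$ is immediate. To make
the constants independent of the coefficients, we work along a sequence of
polynomials. Suppose that the theorem fails in some degree $d=e+1\ge2$.
Over one of the two fields there are then polynomials $f_\nu$ and matrices
$A_\nu\in M_{n_\nu}(\F)$ with
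\begin{equation}\label{eq:counter}
 \|f_\nu\|=1,\qquad n_\nu\to\infty,\qquad
 \mu_{f_\nu}(A_\nu)>\nu\,\Lambda_{f_\nu}(A_\nu).
\end{equation}
In particular, $\Lambda_{f_\nu}(A_\nu)$ is finite. Put
$\eta_\nu=\|f_\nu\|_\cyc$. After passing to a subsequence, $f_\nu\to f$ with
$\|f\|=1$. We may also assume either that every $\eta_\nu$ is zero, or that
every $\eta_\nu$ is positive and
$\|\eta_\nu^{-1}f_\nu-g\|_\cyc\to0$ for some $g$ with $\|g\|_\cyc=1$.

Label the variables for $f$ as in Section~\ref{sec:models}. For a
multilinear polynomial $h$, let $h^L$ consist of its terms in which $x_1$
precedes $y$, and put $h^R=h-h^L$. We choose $\cG$ as follows.

If $\|f\|_\cyc>0$, put $\cG=\{f\}$. If $\|f\|_\cyc=0$, choose $w$ with
$p_w\ne0$, and let $u$ be the longest suffix of $w$ occurring in $p_w$. It is
nonempty, since the coefficients of $p_w$ sum to zero. Relabel its first
letter as $x_1$. No other term of $p_w$ contains this letter, so
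$\|f^L\|_\cyc>0$. Put $\cG=\{f^L,g\}$, omitting $g$ if the $\eta_\nu$ are
zero.

\subsection{Amplifying a model}

For a model $X$ and $b\in M_k(\F)$, write
\[
 X[b]=(X_1\otimes b,\ X_2\otimes I,\ \ldots,\ X_e\otimes I).
\]
If $\Psi$ is a linear map between spaces of matrices of fixed sizes, then
$\|\Psi\otimes\mathrm{id}\|\le C\|\Psi\|$, with $C$ independent of the size
of the matrices in the second factor. Indeed, each block of the output is a
linear combination of a fixed number of blocks of the input. Below, $C$
denotes constants that may depend on the sequence $(f_\nu)$ and on the
models, but not on $\nu$, $k$, or the matrix being represented.

\begin{lemma}\label{lem:amplify}
Let $X$ be a model of order $m$ for $(f,\cG)$. For every sufficiently small
$\delta>0$ there is $C_\delta$ such that the following holds for all large
$\nu$ and all $k$. If $Z\in\cD\otimes M_k(\F)$ and
$\Lambda_{f_\nu}(Z)<\infty$, there are $b\in M_k(\F)$ and
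$Y\in M_{mk}(\F)$ with
\[
 f_\nu(X[b],Y)=Z,\qquad\|b-I\|\le\delta,\qquad
 \|Y\|\le C_\delta\Lambda_{f_\nu}(Z).
\]
\end{lemma}

\begin{proof}
Define $\alpha_\nu,\beta_\nu:\cY\to\cD$ by $\alpha_\nu Y=f_\nu^L(X,Y)$ and
$\beta_\nu Y=f_\nu^R(X,Y)$, and let $\alpha,\beta$ be their limits. On
$\cY\otimes M_k(\F)$, the map $\cL_{\nu,b}=f_\nu(X[b],\cdot)$ is given by
\begin{equation}\label{eq:pencil}
 \cL_{\nu,b}(Y\otimes c)=\alpha_\nu Y\otimes bc+\beta_\nu Y\otimes cb.
\end{equation}
It lies within $C\|b-I\|$ of $(\alpha_\nu+\beta_\nu)\otimes\mathrm{id}$.

If $\|f\|_\cyc>0$, Proposition~\ref{prop:model}(ii) says that $\alpha+\beta$
is injective, hence invertible. The inverses of $\alpha_\nu+\beta_\nu$ are
then bounded for large $\nu$, and we take $b=I$. Assume from now on that
$\|f\|_\cyc=0$.

\emph{Step 1: split off one component.}
The range of $\alpha+\beta$ lies in the space $\cD_0$ of traceless diagonal
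matrices. Since $f^L\in\cG$, the map
$Y\mapsto((\alpha+\beta)Y,\Tr\alpha Y)$ is an isomorphism from $\cY$ to
$\cD_0\oplus\F$. Thus $\alpha+\beta$ maps $\ker(\Tr\circ\alpha)$ bijectively
onto $\cD_0$, and its kernel is spanned by a vector $\xi$ with
$\Tr\alpha\xi=1$. Both $\alpha$ and $\beta$ send $\ker(\Tr\circ\alpha)$ into
$\cD_0$, and $(s\alpha+\beta)\xi=(s-1)\alpha\xi$. It follows that
$\det(s\alpha+\beta)$, computed in fixed bases, has a simple zero at $s=1$.

For large $\nu$, therefore, $q_\nu\alpha_\nu+\beta_\nu$ is singular for some
$q_\nu\in\F$ with $q_\nu\to1$. Choose a nonzero vector $\xi_\nu$ in its
kernel and a nonzero functional $\ell_\nu$ on $\cD$ annihilating its range.
Their directions converge to those of $\xi$ and $\Tr$. We can therefore
normalize them so that
\[
 \Tr\alpha_\nu\xi_\nu=\ell_\nu(\alpha_\nu\xi_\nu)=1,\qquad
 \xi_\nu\to\xi,\qquad\ell_\nu\to\Tr.
\]
Put $\cY'_\nu=\ker(\ell_\nu\alpha_\nu)$ and $\cD'_\nu=\ker\ell_\nu$. Since
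$\ell_\nu\beta_\nu=-q_\nu\ell_\nu\alpha_\nu$, both $\alpha_\nu$ and
$\beta_\nu$ send $\cY'_\nu$ into $\cD'_\nu$. These hyperplanes converge to
$\ker(\Tr\circ\alpha)$ and $\cD_0$. Hence $\alpha_\nu+\beta_\nu$ and
$q_\nu\alpha_\nu+\beta_\nu$ restrict to isomorphisms
$\cY'_\nu\to\cD'_\nu$ with uniformly bounded inverses. By a Neumann series,
\begin{equation}\label{eq:complement}
 \cL_{\nu,b}:\cY'_\nu\otimes M_k(\F)\longrightarrow\cD'_\nu\otimes M_k(\F)
\end{equation}
has an inverse of norm at most $C$ whenever $\|b-I\|\le\delta$ and $\delta$
is small. On the remaining component, \eqref{eq:pencil} gives
\begin{equation}\label{eq:component}
 \cL_{\nu,b}(\xi_\nu\otimes c)=\alpha_\nu\xi_\nu\otimes(bc-q_\nu cb).
\end{equation}

\emph{Step 2: compare $q_\nu$ and $\ell_\nu$ with the cyclic norm.}
We claim that, for large $\nu$,
\begin{equation}\label{eq:compare}
 C^{-1}\eta_\nu\le|1-q_\nu|\le C\eta_\nu,\qquad
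 \|\Tr-\ell_\nu\|\le C\eta_\nu.
\end{equation}
The functional $\psi_\nu(Y)=\Tr f_\nu(X,Y)$ has norm at most $C\eta_\nu$, and
\begin{equation}\label{eq:trace}
 (\Tr-\ell_\nu)\circ(q_\nu\alpha_\nu+\beta_\nu)
 =(q_\nu-1)\Tr\circ\alpha_\nu+\psi_\nu.
\end{equation}
Evaluating at $\xi_\nu$ gives $1-q_\nu=\psi_\nu(\xi_\nu)$. If the $\eta_\nu$
vanish, then $q_\nu=1$. Otherwise
\[
 (1-q_\nu)/\eta_\nu\longrightarrow\Tr g(X,\xi).
\]
This limit is nonzero by Proposition~\ref{prop:model}(ii), because
$f(X,\xi)=0$. The first assertion follows.

The right side of \eqref{eq:trace} thus has norm at most $C\eta_\nu$. By the
bounded inverse found in Step~1, so does the restriction of
$\Tr-\ell_\nu$ to $\cD'_\nu$. This functional also vanishes at
$\alpha_\nu\xi_\nu$, and the projections onto $\cD'_\nu$ along that vector
are uniformly bounded. This proves the second assertion.

\emph{Step 3: solve the equation.}
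Put $Z_0=(\ell_\nu\otimes\mathrm{id})Z$ and
$Z'=Z-\alpha_\nu\xi_\nu\otimes Z_0$. Then $Z'\in\cD'_\nu\otimes M_k(\F)$ and
$\|Z_0\|,\|Z'\|\le C\|Z\|$. By \eqref{eq:compare} and $\|f_\nu\|=1$,
\[
 |\tau(Z_0)|\le m|\tau(Z)|+C\eta_\nu\|Z\|
 \le C\eta_\nu\Lambda_{f_\nu}(Z)\le C|1-q_\nu|\Lambda_{f_\nu}(Z).
\]
Corollary~\ref{cor:near} gives $b,c$ with $bc-q_\nu cb=Z_0$,
$\|b-I\|\le\delta$, and $\|c\|\le C_\delta\Lambda_{f_\nu}(Z)$. With this
$b$, use \eqref{eq:complement} to solve $\cL_{\nu,b}Y'=Z'$ with
$\|Y'\|\le C\|Z\|$. By \eqref{eq:component}, $Y=\xi_\nu\otimes c+Y'$ is the
required solution.
\end{proof}

\subsection{Assembly}

It remains to apply the lemma to the compressions from
Theorem~\ref{thm:structure} and to fill in the off-diagonal blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:model}, $(f,\cG)$ has models $X'$ and $X''$ of
coprime orders $m'$ and $m''$. Fix $T\ge2$ with
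$\theta_T\le1/\max\{m',m''\}$. For $s_1,\ldots,s_T\in\F$, put
\[
 X^{(1)}=s_1X',\quad m_1=m',\qquad
 X^{(j)}=s_jX'',\quad m_j=m''\quad(2\le j\le T).
\]
For $i\ne j$, consider the linear map on $m_i\times m_j$ matrices
\[
 \mathcal M_{ij}(Y)=\sum_{u,v}c_{u,v}\,u(X^{(i)})\,Y\,v(X^{(j)}).
\]
Its determinant is a polynomial in $(s_i,s_j)$. At $(1,0)$ the map is left
multiplication by $V(X')$ or $V(X'')$, so this polynomial is nonzero. Fix
nonzero $s_1,\ldots,s_T$ for which every $\mathcal M_{ij}$ is invertible.
Each $X^{(j)}$ is still a model.

Replace $f$ by $f_\nu$, and each $X^{(j)}$ by $X^{(j)}[b_j]$, where the
$b_j$ have arbitrary sizes and $\|b_j-I\|\le\delta$. The resulting map
$\widetilde{\mathcal M}_{ij}$ lies within $C(\delta+\|f_\nu-f\|)$ of
$\mathcal M_{ij}\otimes\mathrm{id}$. Fix $\delta$ so small that
Lemma~\ref{lem:amplify} applies to all $T$ models and
$\|\widetilde{\mathcal M}_{ij}^{-1}\|\le C$ for all large $\nu$.

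Now take $\nu$ large, and write $A=A_\nu$ and $n=n_\nu$. Choose $\rho_1$ with
$\rho_1\equiv0\pmod{m'}$ and $\rho_1\equiv n\pmod{m''}$. Put
$\rho_2=n-\rho_1$ and $\rho_j=0$ for $j>2$. Theorem~\ref{thm:structure},
with $M=m'm''$, gives balanced subspaces $\cH_j$ of dimensions $m_jk_j$ such
that $A_{jj}=A_{\cH_j}$ has defect at most $k_j$. In a suitable orthonormal
basis, $A_{jj}$ is therefore a direct sum of $m_j$ matrices of size $k_j$.
Since $\cH_j$ is balanced, $\Lambda_{f_\nu}(A_{jj})\le\Lambda_{f_\nu}(A)$.
Lemma~\ref{lem:amplify} gives $b_j$ and $Y_{jj}$ with
\[
 f_\nu(X^{(j)}[b_j],Y_{jj})=A_{jj},\qquad\|b_j-I\|\le\delta,\qquad
 \|Y_{jj}\|\le C\Lambda_{f_\nu}(A).
\]
For $i\ne j$, put $Y_{ij}=\widetilde{\mathcal M}_{ij}^{-1}(A_{ij})$, so that
$\|Y_{ij}\|\le C\|A\|\le C\Lambda_{f_\nu}(A)$.

Let $X=\bigoplus_jX^{(j)}[b_j]$ and $Y=(Y_{ij})$. Comparing blocks gives
$f_\nu(X,Y)=A$. The $e$ matrices in $X$ have bounded norms, and $Y$ has only
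$T^2$ blocks. Hence $\mu_{f_\nu}(A_\nu)\le C\Lambda_{f_\nu}(A_\nu)$ for all
large $\nu$. This contradicts \eqref{eq:counter}.
\end{proof}

\subsection{Ultraproducts}

The passage to the limit is the one noted for commutators in \cite{JOS}.

\begin{proof}[Proof of Corollary~\ref{cor:ultra}]
The lower bound is proved as for matrices. Suppose $\Lambda_f(a)<\infty$,
and choose a bounded representative $(a_k)$. After adding scalars that tend
to zero along $\mathfrak u$, we may assume that every $\tau(a_k)$ equals the
trace of $a$. Then $\Lambda_f(a_k)$ is bounded and tends to $\Lambda_f(a)$
along $\mathfrak u$. For $n_k\ge N_d$, Theorem~\ref{thm:main} and rescaling
give $a_k=f(X_{1,k},\ldots,X_{d,k})$, with $\|X_{i,k}\|\le1$ for $i<d$ and
$\|X_{d,k}\|\le K_d\Lambda_f(a_k)$. These bounded sequences define the
required elements of $\mathcal A$.
\end{proof}

\end{document}
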